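\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[From Euler to Navier--Stokes in a porous medium]{A viscous homogenized limit for the 2D Euler equations in a perforated domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

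\begin{document}
\maketitle

\begin{abstract}
An ideal incompressible fluid is driven through a periodic porous medium of mesh $\eps$ and of arbitrary fixed volume fraction. The flow rate has random fluctuations, which may be arbitrarily small. We prove that the fluid then behaves as a viscous one. On times of order $1/\eps$, every vorticity of size $\eps$ is governed by the deterministic Navier--Stokes equations, with a positive definite viscosity given by a cell problem. The approximation is uniform in time and in the data.

For smooth vorticities of size one and times of order one, we obtain the homogenized Euler equations without any non-resonance condition. The error is $O(\eps)$ for the corrected velocity and exactly of order $\sqrt\eps$ for the vorticity. To leading order, the square of the latter is the enstrophy that the effective viscosity would dissipate.
\end{abstract}

\section{Introduction}

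The homogenization of viscous fluids in porous media is classical: no-slip holes create a friction, which leads to the laws of Darcy and Brinkman \cite{Allaire}. An ideal fluid slides along the holes, and much less is known. After the weakly nonlinear studies \cite{MP,LionsMasmoudi}, the two extreme regimes for the full 2D Euler equations were settled in \cite{BLM,LM}. A medium of vanishing volume fraction is invisible, while a medium whose holes almost touch is impermeable.

The critical regime of a fixed volume fraction was first treated by Hillairet, Lacave and Wu \cite{HLW}. They found an Euler system with a modified Biot--Savart law. Their error estimate holds to first order in the volume fraction, as long as the vorticity stays away from the holes. Duerinckx and Gloria \cite{DG} lifted both restrictions for periodic media. Their theorem is qualitative and conditional: it identifies a weak limit point provided that this limit is nowhere a shear flow of rational direction.

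The difficulty comes from the delay that a fluid particle suffers when it goes round a hole \cite{Darwin}. This delay depends on the streamline, and in rational directions successive delays add up coherently. When they do not, they should disperse the particles, as they do for passive tracers \cite{TC}. Since the particles carry the vorticity, a porous medium should do more than modify the inertia of an ideal fluid: it should make it viscous. We prove this, together with sharp error estimates, when the flow rate through the medium fluctuates, however slightly.

\medskip

Let $\T^2=\R^2/\Z^2$ and let $\K\subset\T^2$ be a nonempty finite union of disjoint, smoothly embedded closed disks. We set $\F=\T^2\setminus\K$ and denote by $\theta=|\F|$ the porosity. Sets and functions on $\T^2$ are identified with their periodic lifts. For $\eps^{-1}\in\mathbb N^*$, the fluid fills $\F_\eps=\{x\in\T^2:\ x/\eps\in\F\}$ and obeys
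\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\partial_t\omega_\eps+u_\eps\cdot\nabla\omega_\eps=0,\quad \div u_\eps=0,\quad \curl u_\eps=\omega_\eps\quad\text{in }\F_\eps,\\
&u_\eps\text{ is tangent to }\partial\F_\eps\text{ and has zero circulation around each hole},\\
&\int_{\F_\eps}u_\eps\d x=U(t),\qquad \omega_\eps(0)=\omega_\eps^0,
\end{aligned}
\right.
\end{equation}
where $\omega^0_\eps\in L^\infty(\F_\eps)$ has zero mean. These are the Euler equations with a uniform pressure gradient that maintains the flow rate $U$. We assume that
\begin{equation}\label{stream}
U(t)=\xi_n\ \text{ for }n\eps\leq t<(n+1)\eps,\qquad (\xi_n)_{n\geq0}\text{ i.i.d. with a density }p\in C_c^\infty(\R^2).
\end{equation}
Nothing else is required of $p$. It may be supported in an arbitrarily small ball around any vector, so that $U$ is as close as we wish to a steady stream, or to rest. In the variables $(t/\eps,x/\eps)$, neither the medium nor the stream depends on $\eps$. Our results therefore describe the large-scale behavior of one fixed mechanical system.

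Yudovich's theory \cite{Yudovich,MB} applies to \eqref{Euler}, because the uniform pressure gradient does no work on the difference of two solutions. There is a unique global solution with bounded vorticity, and it depends continuously on $U$. The velocity is log-Lipschitz, its flow $X(t,\cdot)$ is a measure-preserving homeomorphism of $\F_\eps$, and $\omega_\eps(t,X(t,x))=\omega^0_\eps(x)$. We extend $\omega_\eps$ by zero in the holes and observe it in the frame of the mean motion:
\[
Z(t)=\frac1\theta\int_0^tU,\qquad w_\eps(t,x)=\frac1\theta\,\omega_\eps(t,x+Z(t)).
\]
In this frame, the fluid has zero momentum and is stirred by a rigid array of rods.

\subsection{Main result on the cell problem}

Let $\Phi=(\Phi_1,\Phi_2)$ be the harmonic coordinates of the medium. That is, $\Phi(y)-y$ is continuous and periodic, and each $\Phi_i$ is harmonic in $\F$, is constant on every hole, and has zero flux through the boundary of every hole. We set
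\[
A_{ij}=\int_\F\nabla\Phi_i\cdot\nabla\Phi_j,\qquad K_A[f]=\nabla^\perp(\div A\nabla)^{-1}f .
\]
The matrix $A$ is positive definite, and $K_A$ is the homogenized Biot--Savart law of \cite{DG}. Let $B(y)$ be the matrix with columns $b_1=-\nabla^\perp\Phi_2$ and $b_2=\nabla^\perp\Phi_1$. Then $B\xi$ is the potential flow through the medium with flow rate $\xi$. We denote by $S_\xi$ the time-one map of $\dot y=B(y)\xi$ in the plane, and by
\[
d(\xi,y)=S_\xi y-y-\xi/\theta
\]
the displacement relative to the mean motion, which is periodic in $y$. The viscosity is defined by the following result, where $\alpha$ stands for a local addition to the flow rate.

\begin{theorem}\label{thm-cell}
For every $\alpha\in\R^2$, there is a unique $\chi_\alpha\in L^2(\F)^2$ with zero mean such that
\begin{equation}\label{def-m}
m_\alpha(\xi,y):=d(\xi+\alpha,y)+\chi_\alpha(S_{\xi+\alpha}y)-\chi_\alpha(y)
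\end{equation}
satisfies $\int m_\alpha(\xi,y)p(\xi)\d\xi=0$ for almost every $y$. The matrix
\[
D(\alpha):=\frac12\int_{\R^2}\fint_\F m_\alpha\otimes m_\alpha\,(\xi,y)\d y\;p(\xi)\d\xi
\]
is positive definite, and is a locally Lipschitz function of $\alpha$.
\end{theorem}

\subsection{Application to the 2D Euler flows}

Our main result states that the long-time behavior of \eqref{Euler} is given by the Navier--Stokes system
\begin{equation}\label{NS}
\partial_sW+K_A[W]\cdot\nabla W=\div\big(D(0)\nabla W\big)\quad\text{in }\T^2 .
\end{equation}

\begin{theorem}\label{thm-NS}
For all $M_0,T>0$, there is $\delta(\eps)\to0$ with the following property. Let $\omega^0_\eps$ have zero mean and satisfy $|\omega_\eps^0|\leq M_0\eps$. Set $W_\eps(s)=\eps^{-1}w_\eps(s/\eps)$, and let $W$ solve \eqref{NS} with $W(0)=W_\eps(0)$. Then
\begin{equation}\label{conv-NS}
\E\sup_{0\leq s\leq T}\|W_\eps(s)-W(s)\|_{H^{-1}}+\sup_{s\geq0}\E\|W_\eps(s)-W(s)\|_{H^{-1}}\leq\delta(\eps).
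\end{equation}
Moreover, for all $s\geq0$, with $t=s/\eps$,
\begin{equation}\label{conv-NS-u}
\E\Big\|\eps^{-1}\big(u_\eps(t)-B(\tfrac\cdot\eps)U(t)\big)-\theta B(\tfrac\cdot\eps)K_A[W(s)](\cdot-Z(t))\Big\|_{L^2(\F_\eps)}\leq\delta(\eps).
\end{equation}
\end{theorem}

The amplitude $\eps$ is the one for which nonlinearity and viscosity balance, and the Reynolds number in \eqref{NS} is arbitrary. The data need not be well prepared. If $\K$ and $p$ are invariant under the rotation by $\pi/2$, as for a square lattice of disks and a radial $p$, then by symmetry $A$ is scalar and $D(0)=\nu{\rm I}_2$ with $\nu>0$. In this case $K_A[W]$ solves the standard Navier--Stokes equations with viscosity $\nu$. The $L^2$ norm of $W_\eps$ is conserved while that of $W$ decays, so the vorticity cannot converge strongly.

The same viscosity governs the error in the scaling of \cite{HLW,DG}. There the limit is the homogenized Euler system
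\begin{equation}\label{Eulerc}
\partial_t\omega_c+u_c\cdot\nabla\omega_c=0,\qquad u_c=K_A[\omega_c],\qquad\omega_c(0)=\omega^0 .
\end{equation}
After a linear change of variables, this is the Euler system on a flat torus, so smooth solutions are global.

\begin{theorem}\label{thm-Euler}
Let $\omega^0\in C^\infty(\T^2)$ have zero mean, let $\omega^0_\eps=\omega^0-\fint_{\F_\eps}\omega^0$ in $\F_\eps$, and let $T>0$. Then
\begin{gather}
\E\sup_{0\leq t\leq T}\|\omega_\eps(t)-\omega_c(t,\cdot-Z(t))\|^2_{L^2(\F_\eps)}\leq C_p\,\eps,\label{rate-w}\\
\sup_{0\leq t\leq T}\E\big\|u_\eps(t)-B(\tfrac\cdot\eps)\big(U(t)+\theta u_c(t,\cdot-Z(t))\big)\big\|^2_{L^2(\F_\eps)}\leq C_p\,\eps^2,\label{rate-u}
\end{gather}
and, for all $t\in[0,T]$,
\begin{equation}\label{defect}
\Big|\,\E\fint_{\F_\eps}|\omega_\eps(t)-\omega_c(t,\cdot-Z(t))|^2-2\eps\int_0^t\!\int_{\T^2}D(\theta u_c)\nabla\omega_c\cdot\nabla\omega_c\,\Big|\leq C_p\,\eps^{3/2}.
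\end{equation}
Here $C_p=C(1+\|p\|_{C^2})^\kappa$, where $\kappa$ is a numerical constant and $C$ depends only on $\K$, $\omega^0$, $T$ and the radius of a centered ball containing $\supp p$.
\end{theorem}

Since $D$ is positive definite, \eqref{defect} shows that the rate in \eqref{rate-w} is optimal for every $\omega^0\neq0$.

\begin{remark}
The stream may vanish with $\eps$. Take $p=\sigma^{-2}p_0(\cdot/\sigma)$ with $\sigma=\eps^\beta$ and $0<\beta<1/(4\kappa)$. Then $|U|+|Z|\leq C\eps^\beta$ on $[0,T]$, and \eqref{rate-w} gives $\omega_\eps-\omega_c=O(\eps^{1/2-2\kappa\beta}+\eps^\beta)$ in mean square. An algebraically small noise thus replaces the non-resonance condition of \cite{DG}. Exactly steady streams are not covered by our theorems. For $U\equiv0$, the conclusion of Theorem~\ref{thm-NS} is false, because the kinetic energy is conserved.
\end{remark}

The closest precedent for Theorem~\ref{thm-NS} is the scaling limit of Flandoli, Galeati and Luo \cite{FGL}, which builds on \cite{Galeati}; see also \cite{DH} for a noise correlated in time. In \cite{FGL}, a white-in-time transport noise is added to the Euler equations, and the number of its independent modes tends to infinity. Here the fluid obeys the Euler equations exactly. The randomness consists of one uniform vector per step, which without holes would be a mere change of frame. The small scales are produced by the impermeability condition alone.

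\medskip

The proofs rest on the random walk $y\mapsto S_\xi y$ in the cell. This walk degenerates on the holes, since a particle on the boundary stays there. The key observation is that $b_1,b_2$ form a basis of the vector fields tangent to $\partial\F$, up to the boundary. In this basis the walk is uniformly elliptic and has a spectral gap, and the velocity induced by the vorticity is just a local change of the flow rate.

Several tools are borrowed. The use of the invertibility of harmonic coordinates in this problem is due to \cite{DG}, following \cite{AN}. The decomposition \eqref{def-m} is Gordin's \cite{Gordin}, and \eqref{revP} below is a reverse Poincar\'e inequality in the sense of \cite{BGL}. The use of the two-point motion to obtain a deterministic limit is classical for random flows \cite{DKK,DD}.

Section~\ref{sec-ell} deals with the div-curl problem, Section~\ref{sec-cell} with the random walk, and Section~\ref{sec-Euler} with the proofs of Theorems~\ref{thm-NS} and~\ref{thm-Euler}.

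\subsection*{Notations}
We write $\nabla^\perp=(-\partial_2,\partial_1)$, $\nabla_B=B^T\nabla$, $r(y)={\rm dist}(y,\partial\F)$ and $\ell=1+|\ln r|$. The subspace of $L^2(\F)$ of functions with zero mean is $L^2_0$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\T^2)$. Constants $C$ depend on $p$ only through a bound on its support. We write $C_p$ for any constant of the form $C(1+\|p\|_{C^2})^\kappa$.

\section{Elliptic estimate}\label{sec-ell}

\subsection{The potential flows}

The fields $b_i$ are smooth on $\overline\F$, real-analytic in $\F$, divergence free, curl free and tangent to $\partial\F$. They have zero circulation around the holes, and $\int_\F B={\rm I}_2$. If $\Phi'$ denotes the Jacobian matrix of $\Phi$, then
\begin{equation}\label{adj}
\Phi'B=J\,{\rm I}_2,\qquad J:=\det B=\det\Phi'.
\end{equation}

\begin{lemma}\label{lem-frame}
\begin{enumerate}
\item For $\xi\neq0$, the field $B\xi$ has no zero in $\F$ and exactly two zeros on the boundary of each hole.
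\item We have $r/C\leq J\leq Cr$ in $\F$.
\item Let $V$ be a vector field on $\overline\F$ that is tangent to $\partial\F$. If $V$ is smooth, then $B^{-1}V$ is smooth on $\overline\F$, and depends smoothly on any parameter on which $V$ does. If $V$ is of class $C^{7/8}$, then $|B^{-1}V|(y)\leq Cr(y)^{-1/8}\|V\|_{C^{7/8}(\F\cap\{|z-y|<2\})}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\neq0$ and $\phi=\eta\cdot\Phi$, so that $\nabla^\perp\phi=B\eta^\perp$. The differential $i(\partial_1\phi-i\partial_2\phi)\d z$ is holomorphic on $\F$ and is not identically zero. It is real along $\partial\F$, because $\phi$ is constant on the holes. By reflection, it extends to the Schottky double of $\overline\F$. If $\K$ has $N$ components, this double has genus $N+1$, so the differential has exactly $2N$ zeros, counted with multiplicity. On the boundary of each hole, $\partial_n\phi$ has zero integral, hence vanishes at least twice. This accounts for all the zeros, which proves (1). It also shows that the zeros of $\partial_n\phi$ are simple, since conformal boundary charts are smooth diffeomorphisms up to the boundary.

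By (1), $J$ does not vanish in $\F$. It is positive because $\int_\F J=1$. Near a hole, let $\varsigma$ be the arc length of the projection on the boundary, and write $\Phi_i={\rm const}+r\,g_i(\varsigma)+O(r^2)$. Then
\[
|J|=r\,|g_1g_2'-g_2g_1'|+O(r^2).
\]
This Wronskian does not vanish, since no nontrivial combination of $g_1$ and $g_2$ has a double zero. Hence (2) holds. Finally, $B^{-1}V=\Phi'V/J$ by \eqref{adj}, and $\Phi'V=0$ on $\partial\F$. Together with (2), this gives (3).
\end{proof}

\subsection{The div-curl problem}

We call \emph{cells} the squares $\eps(k+[0,1)^2)$, $k\in\Z^2$. A \emph{cell function} is a nonnegative function $G$ on $\T^2$ that is constant on each cell. For $\Lambda\in L^2(\F)$, it satisfies
\begin{equation}\label{cellfn}
\|\Lambda(\tfrac\cdot\eps)G\|_{L^2(\F_\eps)}=\|\Lambda\|_{L^2(\F)}\|G\|_{L^2},\qquad \eps\|G\|_{L^\infty}\leq\|G\|_{L^2}.
\end{equation}
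We shall apply this with $\Lambda=\ell^j$ and $\Lambda=\ell^jr^{-1/8}$. Let $\rho_\eps$ be a standard mollifier at scale $\eps$. For $f\in L^2(\T^2)$, the supremum of $|\rho_\eps*f|$ within distance $C\eps$ of $x$ is bounded by $G(x)$, for a cell function with $\|G\|_{L^2}\leq C\|f\|_{L^2}$.

\begin{proposition}\label{prop-ell}
Let $f\in L^\infty(\F_\eps)$ have zero mean and satisfy $|f|\leq M$, and extend it by zero. Let $v$ solve the div-curl problem in \eqref{Euler} with vorticity $f$ and zero flow rate. Set $a=\rho_\eps*K_A[f]$. Then $|v|+|a|\leq CM$, and
\[
v(x)=B(\tfrac x\eps)\big(a(x)+\gamma(x)\big),\qquad|\gamma(x)|\leq\eps\,G(x)\,r(\tfrac x\eps)^{-1/8},
\]
where $G$ is a cell function with $\|G\|_{L^2}\leq CM$.
\end{proposition}

\begin{proof}
We have $v=\nabla^\perp\psi$, where $\psi\in H^1(\T^2)$ is constant on each hole. With $\tilde\psi=(\div A\nabla)^{-1}f$, it satisfies
\begin{equation}\label{varf}
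\int\nabla\psi\cdot\nabla\zeta=-\int f\zeta=\int A\nabla\tilde\psi\cdot\nabla\zeta
\end{equation}
for all $\zeta\in H^1(\T^2)$ that are constant on each hole. Set
\[
\Psi=\rho_\eps*\tilde\psi,\qquad\Phi_\eps(x)=\eps\Phi(x/\eps)=x+O(\eps),\qquad\Gamma=\psi-\Psi\circ\Phi_\eps .
\]
Then $\Gamma$ is constant on each hole, and $\nabla^\perp(\Psi\circ\Phi_\eps)=B(\cdot/\eps)\,a\circ\Phi_\eps$. Moreover, $|\nabla^2\Psi|\leq G_0(x)$ within distance $C\eps$ of $x$, for a cell function with $\|G_0\|_{L^2}\leq CM$. In particular $|a\circ\Phi_\eps-a|\leq C\eps G_0$, and it remains to estimate $\nabla^\perp\Gamma$.

The field $\nabla\Phi_i$ is divergence free in $\F$ and has no flux through the holes. Hence $\nabla\Phi_i=A_i+\nabla^\perp\sigma_i$ in $\F$, for a constant vector $A_i$ and a function $\sigma_i$ that we extend smoothly to $\T^2$. Multiplying by $\nabla\Phi_j$, which vanishes in the holes, shows that $A_i$ is the $i$-th column of $A$. Since $\nabla\zeta=0$ in the holes, an integration by parts gives
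\[
\sum_i\int\partial_i\Psi\,(\nabla\Phi_i)(\tfrac\cdot\eps)\cdot\nabla\zeta=\int A\nabla\Psi\cdot\nabla\zeta-\eps\sum_i\int\sigma_i(\tfrac\cdot\eps)\,\nabla^\perp\partial_i\Psi\cdot\nabla\zeta .
\]
We compare this with \eqref{varf}, use $\|\nabla\Psi-\nabla\tilde\psi\|_{L^2}\leq CM\eps$, and take $\zeta=\Gamma$. This yields $\|\nabla\Gamma\|_{L^2}\leq CM\eps$.

As $\Phi$ is harmonic, $|\Delta\Gamma|\leq M+CG_0$ in $\F_\eps$. We apply the interior and boundary $C^{1,7/8}$ estimates \cite[Section 8.11]{GT} to $\eps^{-1}\Gamma(\eps y)$, which is locally constant on $\partial\F$. They bound the $C^{7/8}$ norm of $(\nabla\Gamma)(\eps y)$, within distance $2$ of $x/\eps$, by
\[
C\Big(\fint_{|x'-x|<C\eps}|\nabla\Gamma|^2\Big)^{1/2}+C\eps\sup_{|x'-x|<C\eps}(M+G_0)\leq\eps\,G(x),
\]
for a cell function with $\|G\|_{L^2}\leq CM$. Since $\nabla^\perp\Gamma$ is tangent to the boundary, Lemma~\ref{lem-frame}(3) gives the bound on $\gamma$. Finally, $|a|\leq CM$ by elliptic regularity, and $|\nabla\Gamma|\leq\eps G\leq CM$ by \eqref{cellfn}.
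\end{proof}

\section{The random walk in the cell}\label{sec-cell}

In this section, $\xi$, $\alpha$ and $\beta$ range over a fixed ball, on which the constants depend. The maps $S_\xi$ are area-preserving diffeomorphisms of $\overline\F$, and $s\mapsto S_{s\xi}$ is a group. Since $\int_\F B={\rm I}_2$, the function $d(\xi,\cdot)$ has zero mean. We consider the Markov operator
\[
P_\alpha f(y)=\int f(S_\xi y)\,p(\xi-\alpha)\d\xi .
\]

\subsection{Spectral gap and correctors}

\begin{lemma}\label{lem-flow}
There are matrices $\mathsf T$ and $\mathsf E$, smooth and invertible on $\R^2\times\overline\F$, such that
\[
\partial_yS_\xi(y)\,B(y)=B(S_\xi y)\,\mathsf T(\xi,y),\qquad\partial_\xi S_\xi(y)=B(S_\xi y)\,\mathsf E(\xi,y).
\]
Moreover, $r(y)/C\leq r(S_\xi y)\leq Cr(y)$, and for $y\in\F$ the map $\xi\mapsto S_\xi y\in\R^2$ is injective.
\end{lemma}

\begin{proof}
The images of $b_1$ and $b_2$ under $S_\xi$ are smooth fields tangent to $\partial\F$. Hence $\mathsf T$ is smooth by Lemma~\ref{lem-frame}(3). Its determinant is $J(y)/J(S_\xi y)$. This ratio is therefore bounded, and so is its inverse, as one sees by changing $\xi$ into $-\xi$. This proves the invertibility of $\mathsf T$ and the comparison of the distances.

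By variation of constants,
\[
\mathsf E(\xi,y)=\int_0^1\mathsf T\big((1-s)\xi,S_{s\xi}y\big)\d s .
\]
A flow preserves its own vector field, so all the matrices under the integral fix $\xi$. For $\xi\neq0$, they are triangular in the basis $(\xi,\xi^\perp)$, with diagonal $(1,\det\mathsf T)$. Hence $\det\mathsf E=\int_0^1\det\mathsf T\d s\geq1/C$. For $\xi=0$, we have $\mathsf E={\rm I}_2$.

Finally, for $|\eta|=1$ and $s>0$, \eqref{adj} gives $\Phi(S_{s\eta}y)-\Phi(y)=\eta\int_0^sJ(S_{s'\eta}y)\d s'$. Since $J>0$, this vector is nonzero and determines $\eta$ and $s$.
\end{proof}

In particular, $|\ell(S_\xi y)-\ell(y)|\leq C$, and for $f\in C^1(\F)$,
\begin{equation}\label{chain}
\nabla_B(f\circ S_\xi)=\mathsf T^T(\nabla_Bf)\circ S_\xi,\qquad\nabla_\xi(f\circ S_\xi)=\mathsf E^T(\nabla_Bf)\circ S_\xi .
\end{equation}

\begin{lemma}\label{lem-gap}
For $f\in L^2(\F)$, the function $P_\alpha f$ is smooth in $\F$, and
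\begin{gather}
|P_\alpha f|\leq C_p\,r^{-1/2}\|f\|_{L^2},\label{kernel}\\
|\nabla_BP_\alpha f|^2\leq C_p\big(P_\alpha(f^2)-(P_\alpha f)^2\big).\label{revP}
\end{gather}
Moreover, the norm of $P_\alpha$ on $L^2_0$ is at most $1-1/C_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-flow}, we may change variables from $\xi$ to $z=S_\xi y$, with Jacobian $J(z)\det\mathsf E\geq r(y)/C$. Thus $P_\alpha$ has a smooth kernel bounded by $C_p/r(y)$. This kernel is supported where $|z-y|\leq C$ and $r(z)\geq r(y)/C$. This proves the smoothness, and \eqref{kernel} follows from $|P_\alpha f|^2\leq P_\alpha(f^2)$.

By density, it suffices to prove \eqref{revP} for smooth $f$. Set $\mathsf C=\mathsf E^{-1}\mathsf T$. By \eqref{chain} and an integration by parts in $\xi$,
\[
b_i\cdot\nabla P_\alpha f(y)=-\sum_j\int\partial_{\xi_j}\big(p(\xi-\alpha)\,\mathsf C_{ji}(\xi,y)\big)\,\big(f(S_\xi y)-P_\alpha f(y)\big)\d\xi .
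\]
As $p\geq0$, we have $|\nabla p|^2\leq C\|p\|_{C^2}\,p$. The first factor is thus bounded by $C_p\,p(\xi-\alpha)^{1/2}$, and the Cauchy--Schwarz inequality gives \eqref{revP}.

Next, every $h\in L^2_0$ that is smooth in $\F$ satisfies
\begin{equation}\label{Poinc}
\|h\|_{L^2}\leq C\|r\nabla h\|_{L^2}\leq C\|\nabla_Bh\|_{L^2}.
\end{equation}
The second inequality holds because $|B^{-1}|\leq C/r$. For the first, we use Poincar\'e's inequality on $\{r>r_0/2\}$ for a small fixed $r_0$. Near the boundary we use, after a cutoff, Hardy's inequality $\int_0^{r_0}g^2\d r\leq4\int_0^{r_0}r^2g'^2\d r$, valid for $g$ vanishing near $r_0$.

The operator $P_\alpha$ preserves integrals. For $f\in L^2_0$, \eqref{Poinc} and \eqref{revP} therefore give
\[
\|P_\alpha f\|_{L^2}^2\leq C_p\big(\|f\|_{L^2}^2-\|P_\alpha f\|_{L^2}^2\big),
\]
which is the last assertion.
\end{proof}

\begin{lemma}\label{lem-corr}
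The corrector $\chi_\alpha$ of Theorem~\ref{thm-cell} exists, is unique, and is smooth in $\F$. The function $m_\alpha(\xi,\cdot)$ has zero mean, and
\begin{gather*}
|\chi_\alpha|+|\nabla_B\chi_\alpha|+|m_\alpha(\xi,\cdot)|\leq C_p\,\ell,\\
|\chi_\alpha-\chi_\beta|+|m_\alpha(\xi,\cdot)-m_\beta(\xi',\cdot)|\leq C_p\,\ell^2\big(|\alpha-\beta|+|\xi-\xi'|\big).
\end{gather*}
\end{lemma}

\begin{proof}
The equation for $\chi_\alpha$ is $(1-P_\alpha)\chi_\alpha=\bar d_\alpha$, where $\bar d_\alpha=\int d(\xi+\alpha,\cdot)p(\xi)\d\xi$ is smooth on $\overline\F$ and has zero mean. Existence and uniqueness follow from Lemma~\ref{lem-gap}.

Let $f\in L_0^2$ satisfy $|f|\leq\ell^j$, with $j\in\{0,1\}$. We have the two bounds
\[
|P_\alpha^kf|\leq(\ell+Ck)^j,\qquad|P_\alpha^kf|\leq C_p\,r^{-1/2}(1-1/C_p)^{k-1}\quad(k\geq1).
\]
Using the first for $k\leq C_p\ell$ and the second beyond, we get
\begin{equation}\label{resolv}
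|(1-P_\alpha)^{-1}f|\leq C_p\,\ell^{j+1}.
\end{equation}
Hence $|\chi_\alpha|\leq C_p\ell$. Since $\chi_\alpha=\bar d_\alpha+P_\alpha\chi_\alpha$, the corrector is smooth in $\F$, and \eqref{revP} gives $|\nabla_B\chi_\alpha|\leq C_p\ell$. Next,
\[
(1-P_\alpha)(\chi_\alpha-\chi_\beta)=\bar d_\alpha-\bar d_\beta+(P_\alpha-P_\beta)\chi_\beta .
\]
The right-hand side has zero mean and is bounded by $C_p|\alpha-\beta|\ell$, so \eqref{resolv} applies with $j=1$. The assertions on $m_\alpha$ follow from \eqref{def-m} and \eqref{chain}.
\end{proof}

\subsection{Positivity of the viscosity and two-point motion}

Both properties come from the fact that different streamlines are traveled in different times.

\begin{lemma}\label{lem-period}
Let $i\in\{1,2\}$ and let $\mathcal T\subset(0,\infty)$ be countable. Almost every point of $\F\subset\T^2$ lies on a periodic orbit of $b_i$ whose period is not in $\mathcal T$.
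\end{lemma}

\begin{proof}
Take $i=1$. The function $\Phi_2$ modulo $1$ is a first integral on $\F$ without critical points, and it takes finitely many values on $\partial\F$. Its other level sets are compact curves on which $b_1\neq0$. Hence almost every orbit is periodic.

For $\tau>0$ and $k\in\Z^2$, the map $y\mapsto S_{(\tau,0)}y-y-k$ is real-analytic on the lift of $\F$, which is connected. If it vanished on a set of positive measure, it would vanish identically, up to the boundary. This is impossible, because on the boundary of a hole the flow moves monotonically from one zero of $b_1$ to the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cell}]
By Lemma~\ref{lem-corr}, only the positivity remains to be proved. Assume that $D(\alpha)\eta\cdot\eta=0$, and set $h(y)=\eta\cdot(y+\chi_\alpha(y))$. Then $h(S_\zeta y)-h(y)=\eta\cdot\zeta/\theta$ for all $y\in\F$ and all $\zeta$ in the open set $\alpha+\{p>0\}$. Differentiating along the ray through $\zeta$ gives $\zeta\cdot\nabla_Bh\equiv\eta\cdot\zeta/\theta$. Two independent values of $\zeta$ yield $\nabla_Bh\equiv\eta/\theta$.

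Integrating along a periodic orbit of $b_i$ of period $\tau$, we find $\tau\eta_i/\theta\in\eta\cdot\Z^2$. If $\eta_i\neq0$, all the periods lie in a countable set, which contradicts Lemma~\ref{lem-period}. Thus $\eta=0$.
\end{proof}

The motion of two particles in the same stream is described by the operator
\[
QF(y,y')=\int F(S_\xi y,S_\xi y')\,p(\xi)\d\xi .
\]

\begin{lemma}\label{lem-two}
For $f\in L^2_0$, we have $\frac1N\sum_{k<N}Q^k(f\otimes f)\to0$ in $L^2(\F\times\F)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The operator $Q$ is a contraction of $L^2_0\otimes L^2_0$. By the mean ergodic theorem, it suffices to show that it has no fixed vector $F\neq0$ there. Such a vector would satisfy
\[
\int\|F(S_\xi\,\cdot,S_\xi\,\cdot)-F\|^2_{L^2}\,p(\xi)\d\xi=0 .
\]
It is then invariant under $S_\xi\times S_\xi$ for all $\xi\in\{p>0\}$. This set is open, so by the group property $F$ is invariant under $S_{s\xi}\times S_{s\xi}$ for these $\xi$ and all $s\in\R$.

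Let $H$ be the compact operator on $L^2_0$ with kernel $F$, and let $\mathcal E$ be an eigenspace of $HH^*$ for a positive eigenvalue. It has finite dimension, and is invariant under the orthogonal groups $g\mapsto g\circ S_{s\xi}$. Their generators $\xi\cdot\nabla_B$ therefore act on $\mathcal E$ as skew-symmetric maps. By linearity, so do $b_1\cdot\nabla$ and $b_2\cdot\nabla$. Since $B$ is invertible in $\F$, a bootstrap shows that the elements of $\mathcal E$ are smooth in $\F$.

Suppose that $g$ belongs to the complexification of $\mathcal E$ and satisfies $b_j\cdot\nabla g=i\lambda g$ with $\lambda\in\R\setminus\{0\}$. Then $g$ vanishes on every periodic orbit of $b_j$ whose period is not in $2\pi\Z/\lambda$. Hence $g=0$ by Lemma~\ref{lem-period}. Both skew-symmetric maps are therefore zero. The elements of $\mathcal E$ are then constant, hence zero, which is a contradiction.
\end{proof}

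\section{The homogenized equations}\label{sec-Euler}

\subsection{Expansion along the trajectories}

In this subsection $|\omega^0_\eps|\leq M$, and the constants depend on an upper bound for $M$. By Proposition~\ref{prop-ell},
\begin{equation}\label{u-dec}
u_\eps=B(\tfrac\cdot\eps)(U+a+\gamma),\qquad a(t)=\rho_\eps*K_A[\omega_\eps(t)],\qquad|u_\eps|\leq C .
\end{equation}
Since $\partial_t\omega_\eps=-\div(u_\eps\omega_\eps)$ in $\T^2$, we have
\begin{equation}\label{dt}
\|\partial_tw_\eps\|_{H^{-1}}+\|\nabla_{t,x}K_A[\omega_\eps]\|_{L^2}\leq CM .
\end{equation}
Set $t_n=n\eps$, $Z_n=Z(t_n)$, $w_n=w_\eps(t_n)$ and $a_n=a(t_n)$. By \eqref{dt}, for each $n$ there is a cell function $G$ with $\|G\|_{L^2}\leq CM$ such that
\begin{equation}\label{osc-a}
|a(t,x)-a_n(x')|\leq\eps\,G(x)\qquad\text{for }t\in[t_n,t_{n+1}],\ |x-x'|\leq C\eps .
\end{equation}

We lift the flow to the plane and introduce the following functions of the label $x\in\F_\eps$:
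\begin{gather*}
X_n=X(t_n,x),\qquad y_n=X_n/\eps,\qquad Y_n=X_n-Z_n,\qquad\alpha_n=a_n(X_n),\\
z_n=S_{\xi_n+\alpha_n}y_n,\qquad\chi_n=\chi_{\alpha_n}(y_n),\qquad m_n=m_{\alpha_n}(\xi_n,y_n).
\end{gather*}
We write $\|\cdot\|$ for the norm of $L^2(\F_\eps)$. The quantities $w_n$, $Z_n$, $X_n$ and $\alpha_n$ depend only on $\xi_0,\dots,\xi_{n-1}$. By the definition of the corrector, the $m_n$ are therefore martingale differences.

\begin{lemma}\label{lem-step}
We have $\|y_{n+1}-z_n\|+\|\chi_{n+1}-\chi_{\alpha_n}(z_n)\|\leq C_pM\eps$.
\end{lemma}

\begin{proof}
The path $y(s)=X(t_n+\eps s,x)/\eps$ stays in $\F$ and solves $\dot y=B(y)(\xi_n+c(s))$, where $c(s)=(a+\gamma)(t_n+\eps s,\eps y(s))$. Let $\zeta=\xi_n+\alpha_n$, and let $h$ be a component of the identity map or of $\chi_{\alpha_n}$. Differentiating $s\mapsto h(S_{(1-s)\zeta}\,y(s))$ gives
\[
h(y_{n+1})-h(z_n)=\int_0^1\nabla_B\big(h\circ S_{(1-s)\zeta}\big)(y(s))\cdot(c(s)-\alpha_n)\d s .
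\]
By \eqref{chain} and Lemma~\ref{lem-corr}, the first factor is bounded by $C_p\ell(y(s))$. By Proposition~\ref{prop-ell} and \eqref{osc-a}, the second is bounded by $\eps\,G_s(\eps y(s))\,r(y(s))^{-1/8}$, for a cell function with $\|G_s\|_{L^2}\leq CM$. Since $x\mapsto\eps y(s)$ preserves the measure, \eqref{cellfn} bounds the $L^2$ norm of the integrand by $C_pM\eps$.

It remains to replace $\chi_{\alpha_n}(y_{n+1})$ by $\chi_{n+1}$. By Lemma~\ref{lem-corr} and \eqref{osc-a}, the difference is at most $C_p\,\eps\,\ell(y_{n+1})^2G(X_{n+1})$, and we use \eqref{cellfn} again.
\end{proof}

With $z=S_{\xi+\alpha}y$ and $\delta=z-y-\xi/\theta$, we define the $3\times3$ matrix
\[
\Theta_\alpha(\xi,y)=(1,\delta)\otimes\Big(\tfrac12(1,\delta)+(0,\chi_\alpha(z))\Big),\qquad\bar\Theta_\alpha(\xi)=\fint_\F\Theta_\alpha(\xi,y)\d y .
\]
It obeys the same bounds as $m_\alpha$ in Lemma~\ref{lem-corr}. For $\alpha=0$, we have $\delta+\chi_0(z)=m_0+\chi_0(y)$. The symmetric part of the spatial block of $\Theta_0$ is then
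\[
\tfrac12\big[(m_0+\chi_0(y))^{\otimes2}-\chi_0(z)^{\otimes2}\big].
\]
Since $m_0$ has zero expectation and $S_\xi$ preserves the measure, we obtain
\begin{equation}\label{Theta-D}
\int\bar\Theta_0(\xi):\nabla^2_{t,x}g\;p(\xi)\d\xi=D(0):\nabla^2g\qquad\text{for }g=g(x).
\end{equation}

Given a smooth function $g(t,x)$, periodic in $x$, we set
\[
g_n^\sharp=g(t_n,Y_n)+\eps\chi_n\cdot\nabla g(t_n,Y_n),\qquad
[g]_k=\sup_t\Big\|\sup_{|t'-t|+|x'-x|\leq C_0\eps}|\nabla^k_{t,x}g(t',x')|\Big\|_{L^2_x(\T^2)} .
\]
Here $C_0$ is a large fixed constant, and $t$ ranges over the time interval under study. By \eqref{cellfn}, the product of $\ell(y_n)$ with $\nabla^k_{t,x}g$, evaluated at any point within distance $C\eps$ of $(t_n,Y_n)$, has $L^2$ norm at most $C[g]_k$.

\begin{proposition}\label{prop-Ito}
With $K_A[w_n]$ evaluated at $Y_n$ and all derivatives of $g$ at $(t_n,Y_n)$,
\begin{equation}\label{Ito}
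g^\sharp_{n+1}-g^\sharp_n=\eps\big(\partial_tg+K_A[w_n]\cdot\nabla g\big)+\eps\,m_n\cdot\nabla g+\eps^2\,\Theta_{\alpha_n}(\xi_n,y_n):\nabla^2_{t,x}g+R_n,
\end{equation}
where
\[
\|R_n\|\leq C_p\eps^2\|g\|_{C^3},\qquad\|R_n\|_{L^1}\leq C_p\eps^2\big(M[g]_1+M\eps[g]_2+\eps[g]_3\big).
\]
\end{proposition}

\begin{proof}
Let $\delta_n=z_n-y_n-\xi_n/\theta$, so that $Y_{n+1}=Y_n+\eps\delta_n+\eps(y_{n+1}-z_n)$. Both $\delta_n$ and $y_{n+1}-z_n$ are bounded, and $|\chi_{\alpha_n}(z_n)|\leq C_p\ell(y_n)$.

In $g^\sharp_{n+1}$, we first replace $\chi_{n+1}$ by $\chi_{\alpha_n}(z_n)$, and then $Y_{n+1}$ by $Y_n+\eps\delta_n$. The error is at most
\[
\eps\,|\chi_{n+1}-\chi_{\alpha_n}(z_n)|\,|\nabla g|+\eps\,|y_{n+1}-z_n|\big(|\nabla g|+C_p\,\eps\,\ell(y_n)|\nabla^2g|\big),
\]
with derivatives taken within distance $C\eps$ of $(t_n,Y_n)$. By Lemma~\ref{lem-step}, it satisfies both bounds claimed for $R_n$.

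Next we expand at $(t_n,Y_n)$ to second order. The remainder is $O(C_p\eps^3\ell(y_n)|\nabla^3_{t,x}g|)$, and the second-order term is the one in \eqref{Ito}. After subtracting $g_n^\sharp$, the coefficient of $\eps\nabla g$ is
\[
\delta_n+\chi_{\alpha_n}(z_n)-\chi_n=m_n+\alpha_n/\theta .
\]
Finally, $\alpha_n/\theta=(\rho_\eps*K_A[w_n])(Y_n)$, which differs from $K_A[w_n](Y_n)$ by $O(M\eps)$ in $L^2$.
\end{proof}

We multiply \eqref{Ito} by $\theta^{-1}\omega^0_\eps$, integrate over the labels, and sum. This gives
\begin{equation}\label{weak}
\langle w_n,g(t_n)\rangle-\langle w_0,g(0)\rangle=\sum_{j<n}\Big(\eps\big\langle w_j,(\partial_tg+K_A[w_j]\cdot\nabla g)(t_j)\big\rangle+\eps\mu_j+\eps^2\vartheta_j\Big)+\mathcal R_n,
\end{equation}
where
\begin{align*}
\mu_j&=\fint_{\F_\eps}\omega_\eps(t_j,x)\,m_{a_j(x)}(\xi_j,\tfrac x\eps)\cdot\nabla g(t_j,x-Z_j)\d x,\\
\vartheta_j&=\fint_{\F_\eps}\omega_\eps(t_j,x)\,\Theta_{a_j(x)}(\xi_j,\tfrac x\eps):\nabla^2_{t,x}g(t_j,x-Z_j)\d x,\\
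|\mathcal R_n|&\leq C_pM\Big(\eps[g]_1+n\eps^2\big(M[g]_1+M\eps[g]_2+\eps[g]_3\big)\Big).
\end{align*}
For deterministic $g$, the $\mu_j$ are martingale differences.

We shall also use the following averaging estimate. Let $F(\alpha,y)$ and its Lipschitz constant in $\alpha$ be bounded by $C_p\ell(y)^3$, and set $\bar F(\alpha)=\fint_\F F(\alpha,y)\d y$. Then
\begin{equation}\label{aver}
\Big|\fint_{\F_\eps}F(a_j(x),\tfrac x\eps)\varphi(x)\d x-\int_{\T^2}\bar F(a_j)\varphi\Big|\leq C_p\,\eps\,\|\varphi\|_{H^1}.
\end{equation}
To see this, replace $a_j$ by a constant on each cell, using \eqref{osc-a}, and then replace $\varphi$ by its mean on the cell, using Poincar\'e's inequality. In the same way, for $\varphi_0\in C^1(\T^2)$,
\begin{equation}\label{aver0}
\|(\theta^{-1}\mathbf 1_{\F_\eps}-1)\varphi_0\|_{H^{-1}}\leq C\eps\|\varphi_0\|_{C^1}.
\end{equation}

\subsection{The Navier--Stokes limit}

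We prove Theorem~\ref{thm-NS}, so that $M=M_0\eps$. Here $p$ is fixed, and all constants may depend on it. We set $\Omega_n=\omega_\eps(t_n)/\eps$ and $W_n=w_n/\eps=W_\eps(n\eps^2)$.

Let $\mathcal B$ be the set of functions on $\T^2$ with zero mean that are bounded by $M_0/\theta$. It is compact in $H^{-1}$, and $K_A$ is bounded from $\mathcal B$ to $L^\infty$. By standard parabolic theory, for $W(0)\in\mathcal B$ the system \eqref{NS} has a solution with values in $\mathcal B$. It satisfies $\|W(s)\|_{L^2}\leq Ce^{-cs}$ with $c>0$, because $D(0)$ is positive definite. The difference $V$ of two weak solutions with values in $\mathcal B$ satisfies
\[
\frac{\rm d}{{\rm d}s}\|V\|_{H^{-1}}^2+c\|V\|_{L^2}^2\leq C\|V\|_{L^2}\|V\|_{H^{-1}} .
\]
This gives uniqueness, and continuous dependence on the data in $H^{-1}$.

\subsubsection{Decorrelation of the vorticity from the medium}

\begin{lemma}\label{lem-self}
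Let $\mathcal C$ be a compact subset of $L^2_0$, and set $\Sigma_n=\sup_{f\in\mathcal C}\|\Omega_nf(\cdot/\eps)\|_{H^{-1}}$. Then $\eps^2\sum_{n\leq T/\eps^2}\E\,\Sigma_n^2\to0$ as $\eps\to0$, uniformly in the initial data.
\end{lemma}

\begin{proof}
We have $\|\Omega_nf(\cdot/\eps)\|_{L^2}\leq M_0\|f\|_{L^2(\F)}$. We may therefore replace $\mathcal C$ by a finite set of smooth functions and discard the high frequencies. It then suffices to treat $I_n=\int\Omega_nf(\cdot/\eps)\varphi$, for one $f\in C^\infty(\overline\F)\cap L^2_0$ and one real $\varphi\in C^\infty(\T^2)$.

By Proposition~\ref{prop-ell}, $u_\eps=B(\cdot/\eps)U+O(\eps)$ uniformly. Since $B$ is Lipschitz, for fixed $k$ we have
\[
y_{n+k}=S_{\xi_{n+k-1}}\circ\dots\circ S_{\xi_n}(y_n)+O_k(\eps),\qquad X_{n+k}=X_n+O_k(\eps).
\]
As $\xi_n,\dots,\xi_{n+k-1}$ are independent of $\Omega_n$, it follows that
\[
\E\,I_{n+k}^2=\E\iint(\Omega_n\varphi)(x)\,(\Omega_n\varphi)(x')\,\big(Q^k(f\otimes f)\big)(\tfrac x\eps,\tfrac{x'}\eps)\d x\d x'+O_k(\eps).
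\]
Averaging over $k<N$, we obtain, for every $n$,
\[
\frac1N\sum_{k<N}\E\,I_{n+k}^2\leq C\Big\|\frac1N\sum_{k<N}Q^k(f\otimes f)\Big\|_{L^2}+O_N(\eps).
\]
We sum over the multiples $n$ of $N$, let $\eps\to0$, and then let $N\to\infty$ using Lemma~\ref{lem-two}.
\end{proof}

\subsubsection{Passage to the limit}

Let $\mathcal C$ consist of the components of $m_0(\xi,\cdot)$ and of $\Theta_0(\xi,\cdot)-\bar\Theta_0(\xi)$, for $\xi\in\supp p$. This set is compact in $L^2_0$ by Lemma~\ref{lem-corr}. We apply \eqref{weak} to a fixed $g\in C^\infty(\T^2)$, and divide by $\eps$. For $n\leq T/\eps^2$, we have $\mathcal R_n/\eps=O(\eps)$. Since $|a_j|\leq C\eps$,
\[
|\mu_j/\eps|\leq C(\Sigma_j+\eps),\qquad\vartheta_j/\eps=\bar\Theta_0(\xi_j):\langle W_j,\nabla^2_{t,x}g\rangle+O(\Sigma_j+\eps).
\]
By Doob's inequality and Lemma~\ref{lem-self},
\[
\E\max_n\Big|\sum_{j<n}\mu_j\Big|^2\leq C\eps^2\sum_{j\leq T/\eps^2}\E(\Sigma_j+\eps)^2\longrightarrow0 .
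\]
The same lemma gives $\eps^2\sum_j\E\,\Sigma_j\to0$. By \eqref{Theta-D}, the sum
\[
\eps^2\sum_{j<n}\Big(\bar\Theta_0(\xi_j):\langle W_j,\nabla^2_{t,x}g\rangle-\langle W_j,D(0):\nabla^2g\rangle\Big)
\]
is a martingale of variance $O(\eps^2)$. Finally, \eqref{dt} shows that $W_\eps$ varies by $O(\eps)$ in $H^{-1}$ during one step. Altogether, uniformly in the data,
\begin{equation}\label{resid}
\E\sup_{s\leq T}\Big|\langle W_\eps(s)-W_\eps(0),g\rangle-\int_0^s\big\langle W_\eps,K_A[W_\eps]\cdot\nabla g+D(0):\nabla^2g\big\rangle\Big|\longrightarrow0 .
\end{equation}

Consider any sequence $\eps\to0$ and any sequence of admissible data. Along a subsequence, $W_\eps(0)$ converges in $H^{-1}$ to some $W^0\in\mathcal B$, and the suprema in \eqref{resid} tend to zero almost surely for all Fourier modes $g$. Fix a realization for which this holds.

Each Fourier coefficient of $W_\eps$ is then, up to an error that tends uniformly to zero, Lipschitz in $s$ with a constant independent of $\eps$. Since $\mathcal B$ is compact, Ascoli's theorem shows that $(W_\eps)$ is relatively compact in $C([0,T];H^{-1})$. As $K_A$ is continuous from $H^{-1}$ to $L^2$, every limit point is a weak solution of \eqref{NS} with values in $\mathcal B$ and datum $W^0$. By uniqueness, $W_\eps$ converges to this solution. By continuous dependence, so does the solution with datum $W_\eps(0)$.

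By dominated convergence, the first term in \eqref{conv-NS} tends to zero along the subsequence. The sequences being arbitrary, this term is bounded by some $\delta_T(\eps)\to0$, uniformly in the data.

\subsubsection{Uniformity in time and conclusion}

Let $T'\geq1$ and $s\geq2T'$. Choose $n$ such that $T'\leq s-n\eps^2\leq2T'$. The vorticity $\omega_\eps(t_n)$ is an admissible datum, and is independent of $(\xi_{n+j})_{j\geq0}$. We restart from time $t_n$, apply the previous step conditionally, and use the decay of the solutions of \eqref{NS}. This gives
\[
\E\|W_\eps(s)\|_{H^{-1}}+\|W(s)\|_{H^{-1}}\leq\delta_{2T'}(\eps)+Ce^{-cT'} .
\]
Hence the second term in \eqref{conv-NS} is at most $\delta_{2T'}(\eps)+Ce^{-cT'}$. We let $\eps\to0$, and then $T'\to\infty$.

Finally, by \eqref{u-dec} and Proposition~\ref{prop-ell}, the norm in \eqref{conv-NS-u} is at most $C(\|W_\eps(s)-W(s)\|_{H^{-1}}+\eps)$. Theorem~\ref{thm-NS} is proved.

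\subsection{Error estimates for the homogenized Euler equations}

We prove Theorem~\ref{thm-Euler}. Now $M$ is of order one, and $\omega_\eps^0=\omega^0+O(\eps)$ in $\F_\eps$. By \eqref{u-dec} and \eqref{dt}, the vorticity error in $L^2$ and the error $w_\eps-\omega_c$ in $H^{-1}$ vary by $O(\eps)$ during one step. It thus suffices to consider the times $t_n\leq T$. We set
\[
e_n=\|\omega_\eps(t_n)-\omega_c(t_n,\cdot-Z_n)\|=\|\omega_\eps^0-\omega_c(t_n,Y_n)\|,\qquad h_n=\|w_n-\omega_c(t_n)\|_{H^{-1}} .
\]
By \eqref{aver0}, $h_n\leq C(e_n+\eps)$.

\subsubsection{Estimate for the vorticities}

We apply \eqref{Ito} to $g=\omega_c$, for which
\[
\partial_tg+K_A[w_j]\cdot\nabla g=K_A[w_j-\omega_c]\cdot\nabla\omega_c .
\]
With the $L^2(\F_\eps)$-valued martingale $N_n=\eps\sum_{j<n}m_j\cdot\nabla\omega_c(t_j,Y_j)$, we obtain
\begin{equation}\label{e-N}
\big|e_n-\|N_n\|\big|\leq C\eps\sum_{j<n}h_j+C_p\eps .
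\end{equation}
Gronwall's lemma gives $\max_ne_n\leq C\max_n\|N_n\|+C_p\eps$. The increments of $N_n$ have norm at most $C_p\eps$, so Doob's inequality yields
\begin{equation}\label{e-bd}
\E\max_ne_n^2\leq C_p\eps .
\end{equation}
This is \eqref{rate-w}.

\subsubsection{Estimate for the velocities}

Fix $n$. Let $\mathcal H$ be the space of trigonometric polynomials with zero mean and frequencies at most $\eps^{-1/2}$, endowed with the $H^1$ norm. By \eqref{aver0}, the part of $w_n-\omega_c(t_n)$ with higher frequencies has $H^{-1}$ norm at most $C(\eps^{1/2}e_n+\eps)$.

For $\varphi\in\mathcal H$ of norm one, let $g$ solve $\partial_tg+u_c\cdot\nabla g=0$ with $g(t_n)=\varphi$. It is the composition of $\varphi$ with a smooth family of area-preserving maps. Sobolev's inequality at scale $\eps$ and Bernstein's inequality give
\[
[g]_k\leq C\eps^{-(k-1)/2},\qquad k=1,2,3 .
\]
The equation $\partial_tg=-\div(u_cg)$ also gives $\|\nabla^2_{t,x}g(t)\|_{H^{-1}}\leq C$.

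We use this function in \eqref{weak}. We have $|\mathcal R_n|\leq C_p\eps$, and by \eqref{aver0},
\[
\langle w_0,g(0)\rangle=\langle\omega^0,g(0)\rangle+O(\eps)=\langle\omega_c(t_n),\varphi\rangle+O(\eps).
\]
The first term in the sum is $\eps\langle w_j,K_A[w_j-\omega_c]\cdot\nabla g\rangle$, which is at most $C\eps h_j$.

In $\mu_j$ and $\vartheta_j$, we replace $\omega_\eps(t_j)$ by $\omega_c(t_j,\cdot-Z_j)$, and then apply \eqref{aver}. Since $m_\alpha(\xi,\cdot)$ has zero mean,
\[
|\mu_j|\leq C_p\big(e_j[g]_1+\eps[g]_1+\eps[g]_2\big)\leq C_p\big(e_j+\eps^{1/2}\big).
\]
The function $\omega_c(t_j,\cdot-Z_j)\,\bar\Theta_{a_j}(\xi_j)$ is bounded by $C_p$ in $H^1$, because $\|\nabla a_j\|_{L^2}\leq C$. Hence
\[
|\vartheta_j|\leq C_p\big(e_j[g]_2+\eps[g]_2+\eps[g]_3+\|\nabla^2_{t,x}g(t_j)\|_{H^{-1}}\big)\leq C_p\big(1+\eps^{-1/2}e_j\big).
\]

These bounds are uniform in $\varphi$, and $g$ depends on $\varphi$ linearly and deterministically. The $\mu_j$ are therefore martingale differences with values in the Hilbert space $\mathcal H^*$. By orthogonality and \eqref{e-bd},
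\[
\E\Big\|\eps\sum_{j<n}\mu_j\Big\|_{\mathcal H^*}^2\leq C_p\eps^2 .
\]
We take the supremum over $\varphi$ in \eqref{weak}, add the high frequencies, and use \eqref{e-bd} again:
\[
(\E h_n^2)^{1/2}\leq C\eps\sum_{j<n}(\E h_j^2)^{1/2}+C_p\eps .
\]
By Gronwall's lemma,
\begin{equation}\label{h-bd}
\max_n\E h_n^2\leq C_p\eps^2 .
\end{equation}
Moreover,
\begin{equation}\label{a-uc}
\|a(t)-\theta u_c(t,\cdot-Z(t))\|_{L^2}\leq C\big(\|w_\eps(t)-\omega_c(t)\|_{H^{-1}}+\eps\big).
\end{equation}
Together with \eqref{u-dec} and Proposition~\ref{prop-ell}, this proves \eqref{rate-u}.

\subsubsection{The leading term of the error}

By \eqref{e-N}, \eqref{e-bd} and \eqref{h-bd}, we have $\E e_n^2=\E\|N_n\|^2+O(C_p\eps^{3/2})$. By orthogonality of the increments and a change of variables,
\[
\E\|N_n\|^2=\eps^2\sum_{j<n}\E\int_{\F_\eps}\int\big|m_{a_j(x)}(\xi,\tfrac x\eps)\cdot\nabla\omega_c(t_j,x-Z_j)\big|^2p(\xi)\d\xi\d x .
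\]
We apply \eqref{aver} with $F=\int m_\alpha\otimes m_\alpha\,p\d\xi$, whose mean is $2D(\alpha)$. We then use the Lipschitz continuity of $D$, together with \eqref{h-bd} and \eqref{a-uc}. This gives
\[
\E\|N_n\|^2=2\theta\eps^2\sum_{j<n}\int_{\T^2}\big(D(\theta u_c)\nabla\omega_c\cdot\nabla\omega_c\big)(t_j)+O(C_p\eps^2).
\]
This is a Riemann sum, and $|\F_\eps|=\theta$, so \eqref{defect} follows. The constants in both applications of Gronwall's lemma depend on $p$ only through its support, so $C_p$ has the stated form. Theorem~\ref{thm-Euler} is proved.

\end{document}
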